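\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\x}{\mathbf x}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Weak Serrin domains below the Lipschitz class]{Rigidity and flexibility of weak Serrin domains below the Lipschitz class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35N25, 35R35, 31B20}
\keywords{Serrin's overdetermined problem, weak Bernoulli law, H\"older domain, convex integration}

\begin{document}

\begin{abstract}
We consider bounded domains $\Omega\subset\R^n$ of finite perimeter carrying a function $u$, zero outside $\Omega$, with
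$$\Delta u=c\,\HH^{n-1}\lfloor_{\partial^*\Omega}-f(u)\mathbf 1_\Omega\,dx .$$
We show that for $f\equiv1$ and $n\ge2$ every smooth bounded domain is a limit of such domains, all homeomorphic to it, and we determine the possible constants $c$. The same construction gives non-spherical solutions homeomorphic to a ball for every $f\in C^1$ with $f(0)>0$. Their surface density exceeds the Euclidean rate by an arbitrarily slowly growing factor.

For $n\ge3$ and $f\equiv 1$, the boundary can be made locally a graph with any prescribed modulus of continuity weaker than Lipschitz. Thus Serrin's theorem fails for $C^{0,\alpha}$ domains, for every $\alpha<1$. In the opposite direction, it holds for continuous graphs of class $W^{1,p}$ with $p>2(n-2)/(n-1)$. In $\R^3$ this range is optimal: the theorem is true for $p>1$ and false for $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

Serrin \cite{S} proved that balls are the only bounded $C^2$ domains in which the solution of $-\Delta u=1$, $u|_{\partial\Omega}=0$, has constant normal derivative. A second proof is due to Weinberger \cite{We}. We ask how rough the boundary may be before this conclusion is lost.

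For a set $\Omega$ of finite perimeter, write $\sigma_\Omega=\HH^{n-1}\lfloor_{\partial^*\Omega}$ and $P(\Omega)=\sigma_\Omega(\R^n)$. A \emph{weak solution with constant $c>0$} consists of a bounded connected open set $\Omega$ of finite perimeter and a function $0\le u\in W^{1,2}(\R^n)$, vanishing a.e.\ outside $\Omega$, such that
\begin{equation}\label{law}
\Delta u=c\,\sigma_\Omega-f(u)\mathbf 1_\Omega\,dx\qquad\text{in }\mathcal D'(\R^n).
\end{equation}
When $f\equiv1$ we call $\Omega$ a \emph{weak Serrin domain}. Unlike Alt and Caffarelli \cite{AC}, we impose no growth condition on $u$.

Figalli and Zhang \cite[Theorem 1.3]{FZ} proved that a weak Serrin domain is a ball, up to a null set, provided that
\begin{equation}\label{density}
\operatorname*{ess\,sup}_{x\in\partial^*\Omega}\ \sup_{0<r<1}\ r^{1-n}\sigma_\Omega(B_r(x))<\infty .
\end{equation}
This covers Lipschitz domains, for which another proof is given in \cite{DR}. The analogous result for the Green function is due to Lewis and Vogel \cite{LV3}. Lipschitz bounds for Bernoulli solutions that are stationary under inner variations were obtained in \cite{DHN,R}; stationarity is not assumed here.

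Zhang \cite{Z} showed that \eqref{density} cannot be dropped. For $f\in C^2$ with $f(0)>0$ he constructed non-spherical weak solutions in every dimension, starting from the planar domains of Duren, Shapiro and Shields \cite{DSS}. He also proved rigidity for planar Smirnov domains. For $n\ge3$ his examples are solids of revolution homeomorphic to $\mathbb B^2\times\mathbb S^{n-2}$, and they degenerate as the parameters tend to zero. As explained in \cite[Remark 1.5]{Z}, that method gives neither a topological ball nor a compact family, while an iterative construction would have to prevent a loss of perimeter in the limit.

\subsection{From subsolutions to weak solutions}
Let $\Omega$ be smooth and bounded, and let $u\in C^2(\overline\Omega)$ solve
\begin{equation}\label{dir}
-\Delta u=f(u)\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
The zero extension of $u$ satisfies
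$$\Delta u=\mu-f(u)\mathbf 1_\Omega\,dx,\qquad \mu:=|\nabla u|\,\sigma_\Omega .$$
Think of $(\Omega,u)$ as a subsolution if $|\nabla u|\ge c$ on $\partial\Omega$. The inequality $\mu\ge c\,\sigma_\Omega$ survives limits, and it is an equality exactly when the total masses agree. A fine corrugation of $\partial\Omega$ raises the perimeter and hardly changes $u$. So one may hope to reach \eqref{law} by corrugating repeatedly.

This idea comes from the pseudospheres, domains whose harmonic measure is a multiple of surface measure. They were constructed in the plane by Keldysh and Lavrentiev \cite{KL}. In higher dimensions Lewis and Vogel \cite{LV1,LV2} obtained them by adding bumps to a ball, using a computation of Wolff \cite{Wo}. The H\"older regularity proved there concerns a parametrization of the boundary, which is weaker than being a H\"older graph.

\subsection{Main results}
A \emph{$C^0$ domain} is one that, near each boundary point and after a rigid motion, has the form $\{x_n>g(x')\}$ with $g$ continuous. If the functions $g$ can be taken in a class $\mathcal C$ as well, we speak of a $C^0\cap\mathcal C$ domain.

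\begin{thm}\label{rigid}
Let $\Omega\subset\R^n$ be a weak Serrin domain. Assume that
\begin{enumerate}[\rm(i)]
\item $n=2$ and $\Omega$ is a $C^0$ domain, or
\item $n\ge3$ and $\Omega$ is a $C^0\cap W^{1,p}$ domain for some $p>\frac{2(n-2)}{n-1}$.
\end{enumerate}
Then $\Omega$ is a ball.
\end{thm}

Domains in these classes need not satisfy \eqref{density}. Part (i) is close to \cite[Theorem 1.1]{Z} and is included for comparison; the main content is (ii).

Throughout, $\omega$ is a concave increasing function on $[0,\infty)$ such that $\omega(r)\to0$ and $\omega(r)/r\to\infty$ as $r\to0$. The divergence may be arbitrarily slow. We set
$$\|v\|_\omega=\sup|v|+\sup_{x\ne y}\frac{|v(x)-v(y)|}{\omega(|x-y|)},$$
and $C^{0,\omega}$ is the corresponding space. Unit normals point inward. With the absolute constant $\kappa>0$ of Lemma \ref{lyap}, put
$$p_3=1,\qquad p_n=1+\kappa\quad(n\ge4).$$

\begin{thm}\label{approx}
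Let $n\ge2$ and $f\in C^1(\R)$ with $f(0)\ge0$. Let $\Omega_0$ be a smooth bounded domain with normal $\nu_0$, and let $u_0$ solve \eqref{dir} in $\Omega_0$. Assume that the first Dirichlet eigenvalue of $-\Delta-f'(u_0)$ is positive, and let $0<c<\min_{\partial\Omega_0}|\nabla u_0|$. Then for every $\omega$ and $\delta>0$ there are a weak solution $(\Omega,u)$ with constant $c$ and a homeomorphism $\Phi$ of $\R^n$ with $\Omega=\Phi(\Omega_0)$, such that:
\begin{enumerate}[\rm(a)]
\item $\|\Phi-\id\|_\omega+\|\Phi^{-1}-\id\|_\omega+\|u-u_0\|_\omega<\delta$;
\item $\HH^{n-1}(\partial\Omega\setminus\partial^*\Omega)=0$, and $\HH^{n-1}(\partial\Omega\cap B_r(x))\le Cr^{n-2}\omega(r)$ for all $x$ and $0<r<1$;
\item \eqref{density} fails, so that $\Omega$ is not a ball;
\item if $n\ge3$, then $\partial\Omega=\{y+g(y)\nu_0(y):y\in\partial\Omega_0\}$ with $\|g\|_\omega<\delta$ and $g\in W^{1,p_n}(\partial\Omega_0)$.
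\end{enumerate}
\end{thm}

By (b), the rate $r^{n-1}$ in the theorem of Figalli and Zhang cannot be relaxed by any factor tending to infinity as $r\to0$. The first part of the next corollary recovers the counterexamples to rigidity in \cite[Theorems 1.2 and 1.4]{Z}, and removes both drawbacks mentioned above.

\begin{cor}\label{cor}
Let $n\ge2$.
\begin{enumerate}[\rm(i)]
\item Let $f$ be $C^1$ near $0$ with $f(0)>0$. Every sufficiently small ball is a limit, in the sense of {\rm(a)}, of non-spherical weak solutions that are homeomorphic to it and satisfy {\rm(b)} and {\rm(c)}. For $n\ge3$ they are star-shaped.
\item Let $\Omega_0$ be a smooth bounded domain with torsion function $u_0$, and let $c>0$. There are weak Serrin domains $\Omega_j$ with constant $c$, such that $\Omega_j\triangle\Omega_0$ lies within distance $o(1)$ of $\partial\Omega_0$, if and only if $|\nabla u_0|\ge c$ on $\partial\Omega_0$.
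\end{enumerate}
\end{cor}

A rough normal graph need not be a graph in Cartesian coordinates. To reach the classes of Theorem \ref{rigid}, we confine the roughness to two caps.

\begin{thm}\label{graph}
Let $n\ge3$, let $\omega$ be as above, and let $0<\delta<1/10$. There is a weak Serrin domain $\Omega$, homeomorphic to a ball and with boundary within distance $\delta$ of $\mathbb S^{n-1}$, which satisfies {\rm(b)} and {\rm(c)} and has the following properties. Its boundary is a $C^2$ hypersurface in $\{|x'|>\delta\}$, and
$$\Omega\cap\{|x'|<2\delta\}=\{|x'|<2\delta,\ g_-(x')<x_n<g_+(x')\},\qquad g_\pm\in C^{0,\omega}\cap W^{1,p_n}.$$
In particular, $\Omega$ is a $C^{0,\omega}\cap W^{1,p_n}$ domain and is not a ball.
\end{thm}

Thus no modulus of continuity forces rigidity when $n\ge3$ unless it is Lipschitz, whereas every modulus does when $n=2$. In $\R^3$, Serrin's theorem holds for $C^0\cap W^{1,p}$ domains if and only if $p>1$.

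\begin{rem}
For $n\ge4$ we do not determine the critical Sobolev exponent. The theorems place it in $[1+\kappa,\,2-\frac2{n-1}]$. In particular it exceeds $1$, and $p=2$ gives rigidity in every dimension.
\end{rem}

We describe the proofs briefly. Under a small corrugation, $\log|\nabla u|$ takes a random step, whose mean with respect to $\mu$ is nonpositive. A suitable function of it therefore decreases in the mean, and almost minimizers of the resulting integral almost satisfy $\mu=c\,\sigma_\Omega$. If the iteration converges fast enough, lower semicontinuity then \emph{prevents} a loss of perimeter. This use of semicontinuity is borrowed from convex integration; see \cite{K,DS}.

For $n\ge3$ the corrugations can oscillate horizontally, so a graph remains a graph. For $n\ge4$ there are two horizontal directions, and Wolff's cubic term gives the gain $\kappa$. Rigidity rests on a related fact: a bound on one derivative of $u$ lowers the Stein--Weiss exponent \cite{SW} for subharmonicity of $|\nabla u|^q$ to its value in dimension $n-1$.

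\subsection{Organization of the paper}
Section \ref{prelim} contains preliminary estimates and the periodic model of a corrugation. Theorem \ref{rigid} is proved in Section \ref{secrigid}, Theorem \ref{approx} and Corollary \ref{cor} in Section \ref{secapprox}, and Theorem \ref{graph} in Section \ref{secgraph}.

\section{Preliminaries}\label{prelim}

We use the standard theory of elliptic equations \cite{GT} and of sets of finite perimeter \cite{M}, together with three elementary facts.

First, if $v_j\to0$ uniformly and the Lipschitz constants of $v_j$ are bounded, then $\|v_j\|_\omega\to0$.

Second, if $0\le v\in W^{1,2}_0(\Omega)$ is subharmonic in $\Omega\cap B$, then its zero extension is subharmonic in $B$. To see this, test with $\zeta\min\{v/\eps,1\}$, where $0\le\zeta\in C_c^\infty(B)$, and let $\eps\to0$.

Third, if $u$ is a bounded weak solution, testing \eqref{law} with a cutoff function gives
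\begin{equation}\label{osc}
c\,\sigma_\Omega(B_r(x))\le Cr^{n-2}\operatorname*{osc}_{B_{2r}(x)}u+Cr^n .
\end{equation}

\subsection{Blow-up at the reduced boundary}

\begin{lem}\label{blow}
Let $\Omega$ be a weak Serrin domain, and let $y\in\partial^*\Omega$ have normal $\nu$. Then $u_r(z):=u(y+rz)/r\to c(z\cdot\nu)_+$ in $W^{1,1}_{\rm loc}(\R^n)$ as $r\to0$.
\end{lem}

\begin{proof}
By De Giorgi's theorem, $\Omega_r=(\Omega-y)/r$ tends to $\{z\cdot\nu>0\}$, and the measures $\Delta u_r$ are locally bounded and tend to $c\HH^{n-1}\lfloor_{\nu^\perp}$. Let $w_r$ be the Green potential of $\Delta u_r$ in a ball $B_R$. The family $w_r$ is precompact in $W^{1,1}(B_R)$, and $w_r\ge-Cr$.

The harmonic function $u_r+w_r$ is at least $-Cr$. It equals $w_r$ a.e.\ on $B_{R/2}\setminus\Omega_r$, whose measure is bounded below. By Harnack's inequality it is locally bounded, uniformly in $r$. Hence $u_r$ is precompact in $W^{1,1}_{\rm loc}$. Any limit differs from $c(z\cdot\nu)_+$ by an entire harmonic function that vanishes on a half-space, and so equals $c(z\cdot\nu)_+$.
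\end{proof}

\subsection{Periodic corrugations}\label{cells}
All constants in this subsection are absolute. Fix a unit vector $\nu$, and write points of $\R^n$ as $z+t\nu$ with $z\perp\nu$. A \emph{wave pattern} is
\begin{itemize}
\item for $n=2,3$, a single vector $k_1\perp\nu$;
\item for $n\ge4$, a triple $k_1,k_2,k_3\perp\nu$ with $k_1+k_2+k_3=0$ and $|k_1\wedge k_2|\ge\frac12$.
\end{itemize}
In both cases we require $\frac12\le|k_j|\le1$. The phases $\theta_j=k_j\cdot z$ range over a torus of dimension one or two. Define the harmonic functions
$$H=\sum_je^{-|k_j|t}\cos\theta_j,\qquad U=t+aH,\qquad 0\le a\le a_0 .$$
If $a_0$ is small, then $\partial_tU\ge\frac12$ for $t\ge-1$, and there $\{U=0\}$ is a graph $t=\gamma$ with $|\gamma|\le4a$. The function $\gamma$ depends smoothly on $a$, on the lengths $|k_j|$, and on $\theta$.

Let $D=\{t>\gamma\}$. Brackets $\langle\cdot\rangle$ indicate that an integral is taken over one period and divided by the area of a period in $z$. Set
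$$\E F=\Big\langle\int_{\partial D}F\,|\nabla U|\,d\HH^{n-1}\Big\rangle,\qquad L=\log|\nabla U| .$$
By the divergence theorem, $\E1=1$.

\begin{lem}\label{cell}
If $a_0$ is small, then $|\nabla U-\nu|\le Ca$ on $\partial D$, $\E\nabla U=\nu$, and $\E L^2\ge a^2/C$. Moreover, $\E L=0$ for a single wave, and $-Ca^3\le\E L\le-a^3/C$ for a triple.
\end{lem}

\begin{proof}
The first bound is clear. On $\partial D$ we have $L=-a\sum|k_j|\cos\theta_j+O(a^2)$, and $\E$ has density $1+O(a)$ with respect to the uniform measure on the phases. This gives the bound on $\E L^2$.

Suppose that $F$ is periodic and tends exponentially in $C^2$ to a constant $F_\infty$ as $t\to\infty$. Green's formula gives
$$\E F=F_\infty+\Big\langle\int_DU\Delta F\Big\rangle .$$
Hence $\E\nabla U=\nu$. For a single wave, $U$ depends on two variables, so $L$ is harmonic and $\E L=0$.

For a triple, $U$ depends on three variables. With $e=\nabla U/|\nabla U|$,
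$$\Delta L=\frac{|D^2U|^2-2|D^2U\,e|^2}{|\nabla U|^2}=-2\mathcal K ,$$
where $\mathcal K$ is the Gauss curvature of the level surfaces in these variables. Modulo periods each level surface is a torus, so $\mathcal K$ has integral zero on it. By the coarea formula,
$$\E L=-2\int_0^\infty\tau\Big\langle\int_{\{U=\tau\}}\mathcal K\,\big(|\nabla U|^{-1}-1\big)\Big\rangle\,d\tau .$$
Per unit area in $z$, the inner integrand is $-a^3\,\partial_tH\det D_z^2H+O(a^4e^{-\tau})$, with $H$ evaluated at $t=\tau$. Here
$$\det D_z^2H=|k_1\wedge k_2|^2\sum_{i<j}e^{-(|k_i|+|k_j|)t}\cos\theta_i\cos\theta_j .$$
For $i\ne j$, the mean of $\cos\theta_i\cos\theta_j\cos\theta_l$ is $\frac14$ if $l$ is the third index, and $0$ otherwise. With $S=|k_1|+|k_2|+|k_3|$ we obtain
$$\E L=-\frac{a^3}2|k_1\wedge k_2|^2S\int_0^\infty\tau e^{-S\tau}d\tau+O(a^4)=-\frac{|k_1\wedge k_2|^2}{2S}\,a^3+O(a^4).\qedhere$$
\end{proof}

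For $n\ge3$ we also keep track of a unit vector $X$ satisfying
\begin{equation}\label{horizontal}
X\cdot\nu>0,\qquad |X\cdot k_j|\le X\cdot\nu\quad\text{for all }j .
\end{equation}
Given $s\ge0$, define $\ell$, and the functions $s'$ and $\ell'$ on $\partial D$, by
$$\ell=-\log(X\cdot\nu),\qquad s'=s+L,\qquad \ell'=-\log\frac{X\cdot\nabla U}{|\nabla U|}.$$
For $n=2$ we set $\ell=\ell'=0$ and disregard all statements about $X$. Finally, let
$$V(s,\ell)=\begin{cases}A\log(1+s)+\log(1+s^2+\ell),&n=2,3,\\[2pt] e^{\kappa\ell}\big(e^{\sqrt\kappa\,s}-\tfrac12e^{-s}\big),&n\ge4 .\end{cases}$$
For $s,\ell\ge0$ we have $V(s,\ell)\ge V(s,0)\ge0$, and $V(s,0)\to\infty$ as $s\to\infty$.

\begin{lem}\label{lyap}
The positive constants $a_0,A,\kappa,c_0$ can be chosen so that the following holds, with
$$\bar a(s)=a_0\min\{1,s\},\qquad\beta(s)=c_0\min\{1,s\}^2e^{-s}.$$
If $a\le\bar a(s)$, then $s'\ge s/2$ and $X\cdot\nabla U\ge\frac12X\cdot\nu$. If $\bar a(s)/2\le a\le\bar a(s)$, then
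$$\E V(s',\ell')\le V(s,\ell)-\beta(s).$$
\end{lem}

\begin{proof}
Let $Y=X\cdot\nabla U/(X\cdot\nu)$. Then $Y=1+O(a)$ by \eqref{horizontal}, and $\E Y=1$ by Lemma \ref{cell}. Fix $a_0$ so small that $Y\ge\frac12$ and $|L|\le\frac14\min\{1,s\}$. This proves the first assertion. Since $\ell'-\ell=L-\log Y$, we also have
$$|\ell'-\ell|\le Ca,\qquad |\E(\ell'-\ell)|\le Ca^2 .$$

Let $n\le3$, so that $\E L=0$. The inequality $\log(1+x)\le x-x^2/4$, valid for $|x|\le\frac12$, gives
$$\E\log(1+s')\le\log(1+s)-\frac{a^2}{C(1+s)^2}.$$
The $\ell$-derivative and all second derivatives of $\log(1+s^2+\ell)$ are $O((1+s)^{-2})$. By Taylor's formula, the mean increment of this function is at most $Ca^2(1+s)^{-2}$. It suffices to take $A$ large.

Let $n\ge4$ and $q=\sqrt\kappa$. For $|x|\le1$ we have $1+x+x^2/4\le e^x\le1+x+x^2$. For small $\kappa$, Lemma \ref{cell} therefore yields
$$\E e^{qL+\kappa(\ell'-\ell)}\le1-\frac{qa^3}C+Cq^2a^2,\qquad \E e^{-L+\kappa(\ell'-\ell)}\ge1+\frac{a^2}C .$$
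Consequently
$$\E V(s',\ell')-V(s,\ell)\le a^2e^{\kappa\ell}\Big[e^{qs}\Big(Cq^2-\frac{qa}C\Big)-\frac{e^{-s}}{2C}\Big].$$
If $s\ge1$, then $a\ge a_0/2$, and the first term in the bracket is negative for small $q$. If $s\le1$, that term is at most $e^{-s}/(4C)$ for small $q$. The claim follows because $e^{\kappa\ell}\ge1$.
\end{proof}

\section{Rigidity for graph domains}\label{secrigid}

\begin{proof}[Proof of Theorem \ref{rigid}]
It is enough to show that $\nabla u$ is bounded near each boundary point. Then $u$ is Lipschitz, and \eqref{osc} gives \eqref{density}. Since a connected open set of finite perimeter is indecomposable, \cite[Theorem 1.3]{FZ} applies.

After a rigid motion and a dilation, assume that $0\in\partial\Omega$ and that $\Omega=\{x_n>g(x')\}$ in $B_{10}$. Because $\Omega$ is a $C^0$ domain, every function in $W^{1,2}(\R^n)$ that vanishes a.e.\ outside $\Omega$ lies in $W^{1,2}_0(\Omega)$. We write $\sigma=\sigma_\Omega$ and $w^t=w(\cdot+te_n)$, where $t>0$ is small.

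\step{Step 1: A one-sided bound.}
The function $(u-u^t)_+$ belongs to $W^{1,2}_0(\Omega)$ and is subharmonic in $\Omega\cap B_9$, hence in $B_9$. Its $L^2$ norm is $O(t)$, so it is $O(t)$ uniformly in $B_8$. Thus $\partial_nu\ge-C$ in $\Omega\cap B_8$. For a large constant $C_0$, the field
$$\xi=\nabla u+\frac xn+C_0e_n$$
is the gradient of a harmonic function and satisfies $\xi_n\ge1$ in $\Omega\cap B_8$.

\step{Step 2: The planar case.}
Let $n=2$. Then $g$ has bounded variation, and $G=\xi_2+i\xi_1$ is holomorphic with positive real part. For small $r$, the set $\{|x_1|<r,\ g(x_1)<x_2<1\}$ is a rectifiable Jordan domain. Let $\varphi$ map the unit disk conformally onto it, and let $I$ be the open arc corresponding to the graph.

At $\HH^1$-a.e.\ point $y$ of the graph there is a tangent line and $y\in\partial^*\Omega$. At such a point, Lemma \ref{blow} and interior estimates show that $\nabla u\to c\nu(y)$ nontangentially. The map $\varphi$ preserves null sets on the boundary and is isogonal almost everywhere \cite[Chapter 6]{P}. Hence the radial limits of $G\circ\varphi$ are essentially bounded on $I$.

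Having positive real part, $G\circ\varphi$ belongs to the Hardy space $H^{1/2}$ \cite[Theorem 3.2]{D}. So $|G\circ\varphi|^{1/2}$ is dominated by the Poisson integral of its boundary values, and is bounded near each point of $I$. This proves (i).

\step{Step 3: Estimates on translates of the boundary.}
From now on $n\ge3$. Let $\Gamma=\partial\Omega\cap B_6$, and let $\lambda$ be Lebesgue measure $dy'$ lifted to $\Gamma$. Then
$$d\sigma=m\,d\lambda\ \text{ on }\Gamma,\qquad m=\sqrt{1+|\nabla g|^2}\in L^p(\lambda).$$
Choose $\Lambda$ so that $|\xi|\le\Lambda$ wherever $|\nabla u|\le2c$, and set $A_t=\{y\in\Gamma:|\xi^t(y)|>\Lambda\}$. We claim that along some sequence $t_j\to0$,
\begin{equation}\label{three}
\int_\Gamma|\xi^{t_j}|^2d\lambda\le C,\qquad\lambda(A_{t_j})\to0,\qquad\int_\Gamma\xi_n^{t_j}\,d\sigma\le C .
\end{equation}

Let $S_t=\{y+\tau e_n:y\in\Gamma,\ 0<\tau<t\}$. We first use a translation argument as in \cite{Sa}. Take a cutoff $\eta\in C_c^\infty(B_8)$ equal to $1$ on $B_7$, and let $v(x)=u(x-t\eta(x)e_n)$. Then $v\in W^{1,2}_0(\Omega)$ and $v=0$ a.e.\ on $S_t$. The function $u$ minimizes $\mathcal I(v)=\int(\frac12|\nabla v|^2-v)$ in $W^{1,2}_0(\Omega)$, so a change of variables gives
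\begin{equation}\label{strip}
\int_{S_t}|\nabla u|^2\le\int|\nabla(u-v)|^2=2\big(\mathcal I(v)-\mathcal I(u)\big)\le Ct .
\end{equation}

Next let $E=\{|\nabla u|>2c\}$. At each $y\in\partial^*\Omega$ we have $|E\cap B_r(y)|=o(r^n)$ by Lemma \ref{blow}, and $\sigma(B_r(y))\ge r^{n-1}/C$ for small $r$. Given $\eps>0$, Egorov's theorem provides $F\subset\Gamma$ with $\lambda(\Gamma\setminus F)<\eps$ on which both statements hold uniformly. A maximal $t$-separated subset of $F$ has $O(t^{1-n})$ points. The balls of radius $2t$ about these points cover the part of $S_t$ above $F$. Hence $|E\cap S_t|\le\eps t+o(t)$, and so $|E\cap S_t|=o(t)$. Together with \eqref{strip}, Fubini's theorem and Chebyshev's inequality, this gives the first two claims in \eqref{three}.

For the third, take a cutoff $\eta\in C_c^\infty(B_7)$ equal to $1$ on $B_6$. The function $h=\xi_n^t$ is positive and harmonic near $\overline\Omega\cap\operatorname{supp}\eta$. Testing \eqref{law} with $\eta h$ gives
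$$c\int\eta h\,d\sigma=\int_\Omega h\,(\eta-2\nabla u\cdot\nabla\eta-u\Delta\eta)\le C\|\xi\|_{L^2(\Omega\cap B_8)} .$$

\step{Step 4: A maximum principle.}
Let $w$ be locally Lipschitz and subharmonic in $\Omega\cap B_8$, with $0\le w\le|\xi|$. We claim that for $k\in\{3,6\}$,
\begin{equation}\label{maxp}
\int_{\partial\Omega\cap B_k}w^{t_j}d\sigma\to0\quad\Longrightarrow\quad w\text{ is bounded in }\Omega\cap B_{k-2}.
\end{equation}
Take a cutoff $\eta\in C_c^\infty(B_k)$ equal to $1$ on $B_{k-1}$. Let $\varphi_j\ge0$ be a compactly supported Lipschitz function equal to $\eta w^{t_j}$ on $\overline\Omega$. Let $h_j\ge0$ be harmonic in $\Omega$ with $\varphi_j-h_j\in W^{1,2}_0(\Omega)$. We have
$$\int_\Omega\nabla u\cdot\nabla h_j=0,\qquad \int_\Omega\nabla u\cdot\nabla(\varphi_j-h_j)=\int_\Omega(\varphi_j-h_j).$$
Testing \eqref{law} with $\varphi_j$ therefore gives $\int_\Omega h_j=c\int\varphi_j\,d\sigma\to0$. So $h_j\to0$ locally uniformly in $\Omega$.

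The zero extension of $(\varphi_j-h_j)_+$ is subharmonic in $B_{k-1}$, with $L^1$ norm at most $\|\xi\|_{L^1(\Omega\cap B_8)}$. Hence $w^{t_j}\le h_j+C$ in $\Omega\cap B_{k-2}$. Letting $j\to\infty$ proves \eqref{maxp}.

\step{Step 5: Two subharmonic functions.}
The matrix $M=D\xi$ is symmetric and traceless. With $e=\xi/|\xi|$ we have
\begin{equation}\label{lap}
\begin{aligned}
\Delta|\xi|^q&=q|\xi|^{q-2}\big(|M|^2-(2-q)|Me|^2\big),\\
\Delta\xi_n^q&=-q(1-q)\xi_n^{q-2}|Me_n|^2 .
\end{aligned}
\end{equation}
Recall that a traceless symmetric $d\times d$ matrix $N$ satisfies $|Ne|^2\le\frac{d-1}d|N|^2$ when $|e|\le1$. Let $N$ be the traceless part of the upper left $(n-1)\times(n-1)$ block of $M$, extended by zero. Then $|N|\le|M|$ and $|M-N|\le C|Me_n|$. It follows that
$$|Me|^2\le\frac{n-2}{n-1}|M|^2+C|M||Me_n| .$$

By the assumption on $p$, we can choose $q\in(\frac{n-3}{n-2},1)$ with $\frac2{2-q}\le p$. Then $(2-q)\frac{n-2}{n-1}<1$, and Young's inequality gives
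$$\Delta|\xi|^q\ge-C|\xi|^{q-2}|Me_n|^2\ge-C\xi_n^{q-2}|Me_n|^2 .$$
By \eqref{lap}, the function $w=(|\xi|^q-K\xi_n^q-\Lambda^q)_+$ is subharmonic for large $K$. H\"older's inequality and \eqref{three} give
$$\int_\Gamma w^{t_j}d\sigma\le\int_{A_{t_j}}|\xi^{t_j}|^qm\,d\lambda\le C\Big(\int_{A_{t_j}}m^{\frac2{2-q}}d\lambda\Big)^{1-\frac q2}\to0 .$$
By \eqref{maxp}, $w$ is bounded in $\Omega\cap B_4$, so $|\xi|\le C\xi_n$ there. The last bound in \eqref{three} now yields $\int_{\partial\Omega\cap B_3}|\xi^{t_j}|\,d\sigma\le C$.

Finally take $q=\frac{n-2}{n-1}$. By \eqref{lap} and the matrix inequality with $d=n$, the function $w=(|\xi|^q-\Lambda^q)_+$ is subharmonic. Moreover,
$$\int_{\partial\Omega\cap B_3}w^{t_j}d\sigma\le C\sigma(A_{t_j})^{1-q}\to0 .$$
A second application of \eqref{maxp} shows that $\xi$ is bounded in $\Omega\cap B_1$.
\end{proof}

\section{Counterexamples in every dimension}\label{secapprox}

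For a smooth domain $\Omega$ with normal $\nu$, and a small function $\rho$ on $\partial\Omega$, let $\Omega[\rho]$ be the domain bounded by $\{y+\rho(y)\nu(y):y\in\partial\Omega\}$.

\subsection{Corrugating a smooth domain}\label{corrugate}
Let $(\Omega,u)$ be a smooth solution of \eqref{dir} with $|\nabla u|\ge c$ on $\partial\Omega$. If $n\ge3$, let $X$ be a smooth unit vector field near $\partial\Omega$ with $X\cdot\nu>0$. On $\partial\Omega$ put
$$s=\log(|\nabla u|/c),\qquad\ell=-\log(X\cdot\nu),$$
with $\ell=0$ if $n=2$.

For $y_0\in\partial\Omega$ and $n\ge3$, the space $T_{y_0}\partial\Omega\cap X(y_0)^\perp$ has dimension at least $n-2$. It therefore contains a wave pattern of unit vectors $k_j^0$. For $n=2$, take a unit tangent vector. Let $\theta_j(y)=k_j^0\cdot y$. Near $y_0$, the tangential gradients $k_j(y)$ of these functions form a wave pattern satisfying \eqref{horizontal}. We fix finitely many disjoint open patches, each carrying such phases, that cover $\partial\Omega$ up to a null set.

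An \emph{amplitude} is a smooth function $a$ on $\partial\Omega$ with $0\le a\le\bar a(s)$, whose support is a compact subset of the union of the patches and of $\{s>0\}$. We can make $a\ge\bar a(s)/2$ outside a set of arbitrarily small measure. Let $U_y,D_y,\E_y$ be the objects of Section \ref{cells} for the parameters $\nu(y),k_j(y),a(y)$. Where $a(y)=0$, simply $U_y=t$. Define
$$h_\eps(y)=\eps\Big[4a(y)+\gamma\big(a(y),|k_j(y)|,\theta(y)/\eps\big)\Big].$$
This function is smooth, with $0\le h_\eps\le C\eps$ and $|\nabla h_\eps|\le C$. Here and in the next lemma, constants may depend on $(\Omega,u)$ and $a$, but not on $\eps$.

\begin{lem}\label{homog}
Let $\rho_\eps$ be smooth with $\|\rho_\eps\|_{C^2}\le C\eps$. Suppose that $u_\eps$ solves \eqref{dir} in $\Omega_\eps=\Omega[h_\eps+\rho_\eps]$, and that $\|u_\eps-u\|_{L^\infty(\R^n)}\le C\eps$. Then the $u_\eps$ are uniformly Lipschitz. At the point of $\partial\Omega_\eps$ over $y$ we have, uniformly in $y$,
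\begin{equation}\label{twoscale}
\nabla u_\eps=|\nabla u(y)|\,\nabla U_y+o(1),
\end{equation}
where $\nabla U_y$ is evaluated at a point of $\partial D_y$ with phase $\theta(y)/\eps$. For continuous $F$, and with $\mu_\eps=|\nabla u_\eps|\,\sigma_{\Omega_\eps}$,
\begin{equation}\label{average}
\int F(x,\nabla u_\eps)\,d\mu_\eps\to\int\E_yF\big(y,|\nabla u(y)|\nabla U_y\big)\,d\mu(y).
\end{equation}
\end{lem}

\begin{proof}
Take any sequence $\eps\to0$ and points $y_\eps\to y$ on $\partial\Omega$, and set $v_\eps(z)=u_\eps(y_\eps+\eps z)/\eps$. Along a subsequence, the phases $\theta(y_\eps)/\eps$ and the numbers $\rho_\eps(y_\eps)/\eps$ converge. The rescaled boundaries then converge in $C^2_{\rm loc}$ to a translate of $\partial D_y$.

We have $\Delta v_\eps=O(\eps)$ in the rescaled domain. On compact sets,
$$\big|v_\eps-|\nabla u(y)|(z\cdot\nu(y))_+\big|\le C+o(1).$$
By boundary $C^{1,\alpha}$ estimates, a subsequence converges locally in $C^1$ up to the boundary. The limit is harmonic, vanishes on the boundary, and differs from the corresponding translate of $|\nabla u(y)|U_y$ by a bounded function. By the Phragm\'en--Lindel\"of principle the two coincide.

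This proves \eqref{twoscale}. It also bounds $\nabla u_\eps$ within distance $R\eps$ of $\partial\Omega$, for any fixed $R$. Farther inside, we apply the interior gradient estimate to $u_\eps-u=O(\eps)$.

Now parametrize $\partial\Omega_\eps$ by $y$. The Jacobian is $\sqrt{1+|\nabla_z\gamma|^2}+o(1)$. So the integrand in \eqref{average} is $\widetilde F(y,\theta(y)/\eps)+o(1)$, where $\widetilde F$ is continuous and periodic in the phases. On each patch, $\theta$ is a submersion onto the phase variables. By the Riemann--Lebesgue lemma we may replace $\widetilde F$ by its mean over the phases, which gives \eqref{average}.
\end{proof}

\subsection{One step of the iteration}\label{states}
Assume the hypotheses of Theorem \ref{approx}. For $n\ge3$, let $X$ be the gradient of the signed distance to $\partial\Omega_0$, so that $X=\nu_0$ on $\partial\Omega_0$.

A \emph{state} is a triple $\x=(\Omega,u,\Phi)$. Here $\Phi$ is a smooth diffeomorphism of $\R^n$ equal to the identity outside a compact set, $\Omega=\Phi(\Omega_0)$, and $u$ solves \eqref{dir}. We require:
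\begin{enumerate}[(S1)]
\item $|\nabla u|>c$ on $\partial\Omega$, and $\Omega\subset\Omega_0$;
\item if $n\ge3$, then $\partial\Omega$ lies in a fixed thin tube around $\partial\Omega_0$, and $X\cdot\nu>0$ on $\partial\Omega$;
\item $\int(|\nabla u|-c)\,d\mu>\frac12\int(|\nabla u_0|-c)\,d\mu_0$.
\end{enumerate}
We only consider $\Phi$ uniformly close to the identity. Then, for $n\ge3$, each integral curve of $X$ across the tube passes from the exterior of $\Omega$ to its interior, and by (S2) it crosses $\partial\Omega$ exactly once. So $\partial\Omega$ is the graph, along these curves, of a smooth function $g$ on $\partial\Omega_0$. With constants independent of the state,
\begin{equation}\label{slope}
e^\ell\simeq1+|\nabla g|,\qquad d\sigma_\Omega\simeq(1+|\nabla g|)\,d\sigma_{\Omega_0}.
\end{equation}
For $n=2$ put $g=0$. Define
$$d(\x,\tilde\x)=\|\Phi-\tilde\Phi\|_\omega+\|\Phi^{-1}-\tilde\Phi^{-1}\|_\omega+\|u-\tilde u\|_\omega+\|g-\tilde g\|_\omega,$$
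$$J(\x)=\int V(s,\ell)\,d\mu .$$
From now on, states are also required to satisfy $d(\x,\x_0)<\delta_0$, where $\x_0=(\Omega_0,u_0,\id)$ and $\delta_0$ is small. The masses $\mu(\R^n)=\int_\Omega f(u)$ are then uniformly bounded.

\begin{prop}\label{onestep}
For every state $\x$ and every $\eta>0$ there is a state $\x'$ with
$$d(\x,\x')<\eta,\qquad J(\x')\le J(\x)-\frac12\int\beta(s)\,d\mu .$$
\end{prop}

\begin{proof}
\step{Step 1: The perturbed Dirichlet problem.}
Choose a smooth $W>f'(u_0)$ on $\overline\Omega_0$ such that $-\Delta-W$ still has positive first eigenvalue. The solution of $-\Delta\phi=W\phi$ in $\Omega_0$ with $\phi=1$ on $\partial\Omega_0$ is positive on $\overline\Omega_0$. We take $\delta_0$ so small that $f'(t)\le W(x)$ whenever $|t-u_0(x)|\le2\delta_0$.

Fix an amplitude, take $\rho_\eps=0$, and let $\Omega_\eps=\Omega[h_\eps]\subset\Omega$. For fixed $K$ and small $\eps$,
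$$-\Delta(u-K\eps\phi)=f(u)-K\eps W\phi\le f(u-K\eps\phi).$$
Since $f(0)\ge0$, the function $(u-K\eps\phi)_+$ is a weak subsolution in $\Omega_\eps$. It vanishes on $\partial\Omega_\eps$ if $K$ is large. As $u$ is a supersolution, there is a solution $u_\eps$ between the two, with zero boundary values. It is positive by the strong maximum principle. Thus Lemma \ref{homog} applies.

\step{Step 2: The new state.}
Fix a cutoff $\zeta(t)$, equal to $1$ near $0$ and with small support. In a tubular neighborhood of $\partial\Omega$, set
$$\Psi_\eps(y+t\nu)=y+\big(t+\zeta(t)(h_\eps+\rho_\eps)(y)\big)\nu ,$$
and extend $\Psi_\eps$ by the identity. The maps $\Psi_\eps^{\pm1}$ are uniformly Lipschitz and tend uniformly to the identity. Let $\x_\eps=(\Omega_\eps,u_\eps,\Psi_\eps\circ\Phi)$.

By \eqref{twoscale} and Lemma \ref{lyap}, conditions (S1) and (S2) hold for small $\eps$, and $X\cdot\nu_\eps$ is bounded below uniformly in $\eps$. So the graph functions $g_\eps$ are uniformly Lipschitz. All four differences in $d(\x_\eps,\x)$ are now uniformly Lipschitz and tend to zero uniformly. Hence $d(\x_\eps,\x)\to0$.

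Condition (S3) follows from \eqref{average}, because $\E_y|\nabla U_y|\ge|\E_y\nabla U_y|=1$. Finally, \eqref{average} gives
$$J(\x_\eps)\to\int\E_yV(s',\ell')\,d\mu .$$
Where $a\ge\bar a(s)/2$, the integrand is at most $V(s,\ell)-\beta(s)$. Elsewhere it is bounded independently of the amplitude. Since $\int\beta(s)\,d\mu>0$, it remains to choose the amplitude so that the exceptional set is small, and then to take $\eps$ small.
\end{proof}

\subsection{Passing to the limit}\label{limit}

\begin{proof}[Proof of Theorem \ref{approx}]
\step{Step 1: Almost solutions are dense.}
Define the defect of a state by
$$\operatorname{def}(\x)=\mu(\R^n)-cP(\Omega)=\int(1-e^{-s})\,d\mu\ge0 .$$
We claim that for every state $\x$ and every $\eta>0$ there is a state $\x'$ with
\begin{equation}\label{dense}
d(\x,\x')<\eta,\qquad J(\x')\le J(\x),\qquad\operatorname{def}(\x')<\eta .
\end{equation}
Among the states with the first two properties, take a minimizing sequence $\x_j$ for $J$. Proposition \ref{onestep} forces $\int\beta(s)\,d\mu_j\to0$. For $0<\tau<1$, split the integral according to $s\le\tau$, $\tau<s<1/\tau$ and $s\ge1/\tau$. This gives
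$$\operatorname{def}(\x_j)\le C\tau+\frac{\int\beta(s)\,d\mu_j}{\min_{[\tau,1/\tau]}\beta}+\frac{J(\x)}{V(1/\tau,0)} .$$
Letting $j\to\infty$ and then $\tau\to0$ proves the claim.

\step{Step 2: A rapidly convergent sequence.}
Start from $\x_0$, with $2\eta_0<\min\{\delta,\delta_0\}$. Given $\x_k$ and $\eta_k$, let $\x_{k+1}$ be provided by \eqref{dense} with $\eta=\eta_k$. For $k\ge1$, the number $\eta_k\le\eta_{k-1}/2$ is chosen after $\x_k$, as follows.

Let $M_k=\max_{\partial\Omega_k}|\nabla u_k|$, attained at $y_k$. Choose $r_k<1/4$ so that $\mu_k(B_{r_k}(y_k))\ge M_kr_k^{n-1}/C(n)$. Fix a cutoff $\zeta_k\in C_c^\infty(B_{2r_k}(y_k))$ equal to $1$ on $B_{r_k}(y_k)$. We take $\eta_k$ so small that, for any homeomorphism $\Phi$ and continuous function $u$ with $\|\Phi-\Phi_k\|_\infty+\|u-u_k\|_\infty\le2\eta_k$, the set $\Omega=\Phi(\Omega_0)$ satisfies
\begin{gather}
|\Omega\triangle\Omega_k|<\frac1k,\qquad P(\Omega)>P(\Omega_k)-\frac1k,\qquad\HH^{n-1}_{1/k}(\partial\Omega)<P(\Omega_k)+\frac1k,\label{fast}\\
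\int u\Delta\zeta_k+\int_\Omega f(u)\zeta_k>\frac12\int\zeta_k\,d\mu_k .\label{peak}
\end{gather}
Here $\HH^{n-1}_{1/k}$ is the Hausdorff premeasure. This choice is possible because $\Omega\triangle\Omega_k$ and $\partial\Omega$ lie within distance $2\eta_k$ of $\partial\Omega_k$. The second inequality in \eqref{fast} then follows from lower semicontinuity of perimeter. The third follows by covering $\partial\Omega_k$ almost optimally with finitely many open sets.

The sequence is Cauchy for $d$. Since both $\Phi_k$ and $\Phi_k^{-1}$ converge, the limit $\Phi$ is a homeomorphism. Let $u$ and $g$ be the limits of $u_k$ and $g_k$, and put $\Omega=\Phi(\Omega_0)$. Then (a) holds, and \eqref{fast} and \eqref{peak} hold for every $k\ge1$.

\step{Step 3: The Bernoulli law.}
The function $u$ is continuous, nonnegative, and zero outside $\Omega$. It lies in $W^{1,2}(\R^n)$, since $\int|\nabla u_k|^2=\int f(u_k)u_k\le C$. The measures $\mu_k$ have bounded masses and supports, and converge weakly to
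$$\mu:=\Delta u+f(u)\mathbf 1_\Omega\,dx .$$
From $\mu_k\ge c\,\sigma_{\Omega_k}$ and lower semicontinuity, $\Omega$ has finite perimeter and $\mu\ge c\,\sigma_\Omega$. On the other hand, $\operatorname{def}(\x_k)\to0$, so \eqref{fast} gives
$$\mu(\R^n)=\lim_kcP(\Omega_k)\le cP(\Omega).$$
Hence $\mu=c\,\sigma_\Omega$, which is \eqref{law}.

\step{Step 4: The boundary.}
By \eqref{fast},
$$\HH^{n-1}(\partial\Omega)\le\lim_kP(\Omega_k)=\HH^{n-1}(\partial^*\Omega).$$
Together with \eqref{osc} and $u\in C^{0,\omega}$, this proves (b).

By (S3), the quantity
$$\int|\nabla u_k|(1-e^{-s})\,d\mu_k\le M_k\operatorname{def}(\x_k)$$
is bounded below by a positive constant. Thus $M_k\to\infty$. By \eqref{peak}, $\sigma_\Omega(B_{2r_k}(y_k))\ge M_kr_k^{n-1}/C$. The same lower bound holds for $B_{4r_k}(x)$ whenever $x\in\partial^*\Omega\cap B_{2r_k}(y_k)$, and such $x$ form a set of positive measure. This proves (c).

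For $n\ge3$, $\partial\Omega$ is the graph of $g$. We have $J(\x_k)\le J(\x_0)$ and $\mu_k\ge c\,\sigma_{\Omega_k}$. If $n=3$, then $V\ge\log(1+\ell)$, so by \eqref{slope} the gradients $\nabla g_k$ are equi-integrable and $g\in W^{1,1}$. If $n\ge4$, then $V\ge\frac12e^{\kappa\ell}$, so they are bounded in $L^{1+\kappa}$. This proves (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Modify $f$ away from $0$ so that $f\in C^1(\R)$. For small $R$, the functions $0$ and $f(0)(R^2-|x|^2)/n$ are a subsolution and a supersolution in $B_R$. We obtain a small solution $u_0$ of \eqref{dir}, and $|\nabla u_0|>0$ on $\partial B_R$ by Hopf's lemma. The eigenvalue condition holds for small $R$. Now apply Theorem \ref{approx}.

(ii) If $|\nabla u_0|\ge c$, apply Theorem \ref{approx} to $(1+1/j)\Omega_0$, for which the inequality is strict.

Conversely, let $\Omega_j$ be as in the statement. In $\R^n$ we have $-\Delta u_j\le1$ and $u_j\ge0$, while $-\Delta u_j=1$ in $\Omega_j$. So, for large $j$, the function $u_j$ lies between the torsion functions of any fixed inner and outer parallel sets of $\Omega_0$. Hence $u_j\to u_0$ uniformly, and
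$$c\,\sigma_{\Omega_j}=\Delta u_j+\mathbf 1_{\Omega_j}\,dx\rightharpoonup|\nabla u_0|\,\sigma_{\Omega_0}.$$
Lower semicontinuity of perimeter gives $|\nabla u_0|\ge c$.
\end{proof}

\section{Counterexamples with graph boundary}\label{secgraph}

In this section $n\ge3$, $f\equiv1$, $c=1/n$, and $Z=\{|x'|<\delta/2\}$. We corrugate only inside $Z$, and keep the exact condition $|\nabla u|=c$ outside $Z$. A corrugation disturbs this condition by $O(\eps)$, so each step needs a small smooth correction.

\subsection{The linearized problem}
Fix $0<\alpha<1$. Let $\Omega$ be smooth with torsion function $u$, and let $u[\rho]$ be the torsion function of $\Omega[\rho]$. Given a smooth $Q>0$ near $\partial\Omega$, define
$$\mathcal G(\rho)(y)=\big(|\nabla u[\rho]|-Q\big)(y+\rho(y)\nu(y)).$$
By Schauder theory, $\mathcal G$ is a $C^1$ map from a neighborhood of $0$ in $C^{2,\alpha}(\partial\Omega)$ to $C^{1,\alpha}(\partial\Omega)$. The shape derivative of $u$ is the harmonic function with boundary values $-|\nabla u|\rho$; see \cite[Chapter 5]{HP}. Therefore
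\begin{equation}\label{linear}
\mathcal G'(0)\rho=(\mathcal N+b)(|\nabla u|\rho),\qquad b=\frac{\partial_{\nu\nu}u-\partial_\nu Q}{|\nabla u|},
\end{equation}
where $\mathcal N\ge0$ is the Dirichlet-to-Neumann operator.

We also use the following consequence of the hodograph transform of Kinderlehrer and Nirenberg \cite{KN} and the Schauder estimates for oblique problems.

\medskip\noindent
(R) \emph{Let $k\ge2$. Suppose that the boundary of a domain is $C^{k,\alpha}$, and that, near and up to the boundary, $v\in C^{k,\alpha}$ and $\Delta v\in C^{k-1,\alpha}$. If $v=0$ and $\partial_\nu v=Q$ on the boundary, where $Q>0$ is a smooth function of $x$, then the boundary is $C^{k+1,\alpha}$.}

\subsection{The corrected iteration}

\begin{proof}[Proof of Theorem \ref{graph}]
\step{Step 1: The initial domain.}
Let $\psi$ be a smooth function of $|x'|$, positive in $Z$ and zero outside. For the unit ball and $Q=c$, the operator \eqref{linear} is $(\mathcal N-1)/n$. Its kernel consists of the linear functions, so it is invertible on even functions.

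For small $\tau>0$, the implicit function theorem gives a domain $\Omega_0$, close to the unit ball in $C^{2,\alpha}$, with $|\nabla u_0|=c+\tau\psi$ on $\partial\Omega_0$. It is smooth by (R). Choose a smooth unit vector field $X$ near $\partial\Omega_0$ with $X\cdot\nu_0>0$. We take $X=-e_n$ on the upper part, and $X=e_n$ on the lower part, of $\{|x'|\le3\delta\}$.

Define states as in Section \ref{states}, using this field $X$, with two changes. We replace (S1) by
\begin{equation}\label{S1}
|\nabla u|>c\ \text{ on }\partial\Omega\cap Z,\qquad|\nabla u|=c\ \text{ on }\partial\Omega\setminus Z ,
\end{equation}
and we add to $d$ the norm of $g-\tilde g$ in $C^2(\partial\Omega_0\cap\{|x'|\ge\delta\})$. We now prove Proposition \ref{onestep} for these states.

\step{Step 2: An invertible operator.}
Fix a state. Extend $|\nabla u|$ from $\partial\Omega$ to a smooth function $Q$ near $\partial\Omega$, with $Q>c$ in $Z$ and $Q=c$ outside $Z$. To do so, take $Q$ independent of $x_n$ near each of the two graphs in $\{|x'|<3\delta\}$. Then $\mathcal G(0)=0$.

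Fix an amplitude $a\not\equiv0$; its support is a compact subset of $Z$. Choose smooth functions $\chi,\zeta\colon\partial\Omega\to[0,1]$ such that
\begin{itemize}
\item $\chi=1$ on an open neighborhood $O$ of $\partial\Omega\setminus Z$;
\item $\zeta\not\equiv0$, and the support of $\chi$ is disjoint from those of $a$ and $\zeta$.
\end{itemize}
We claim that $\mathcal N+b+\lambda\zeta$ is invertible for small $\lambda>0$. It is self-adjoint and elliptic of order one, so injectivity suffices.

Suppose that it annihilates $\varphi_j$, with $\|\varphi_j\|_{L^2}=1$, for $\lambda=\lambda_j\downarrow0$. A subsequence converges in $L^2$ to a nonzero $\varphi\in\ker(\mathcal N+b)$. Self-adjointness gives $\int\zeta\varphi_j\varphi=0$, and hence $\zeta\varphi=0$. The harmonic extension of $\varphi$ thus has zero Cauchy data on an open part of $\partial\Omega$. By unique continuation it vanishes, a contradiction.

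Fix such a $\lambda$. The map
$$\mathcal F(\rho)=\mathcal G(\rho)+\lambda\zeta|\nabla u|\rho$$
is a local diffeomorphism at $0$. Let $\mathcal B$ be a closed ball about $0$ in $C^{2,\alpha}$ on which $\mathcal F$ is injective with Lipschitz inverse. Its image contains a neighborhood of $0$.

\step{Step 3: The correction.}
For $\rho\in\mathcal B$ set
$$w=u[\rho+h_\eps]-u[\rho],\qquad\mathcal E_\eps(\rho)(y)=\chi(y)\big(|\nabla u[\rho+h_\eps]|-|\nabla u[\rho]|\big)(y+\rho\nu).$$
The functions $u[\rho]$ are uniformly Lipschitz, and $0\le h_\eps\le C\eps$. By the maximum principle, $|w|\le C\eps$. Near the part of the boundary over $\operatorname{supp}\chi$, the two domains coincide, and $w$ is harmonic with zero boundary values. The boundary Schauder estimates give
$$\|\mathcal E_\eps(\rho)\|_{C^{1,\alpha}}\le C\eps\qquad\text{for all }\rho\in\mathcal B .$$
For small $\eps$, the map $\rho\mapsto\mathcal F^{-1}(-\mathcal E_\eps(\rho))$ therefore sends $\mathcal B$ into the ball of radius $C\eps$ in $\mathcal B$.

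Give $\mathcal B$ the $C^2$ topology, in which it is compact. Both $\mathcal F$ and $\mathcal E_\eps$ are continuous from $\mathcal B$ to $C^0$. Being injective, $\mathcal F$ has a continuous inverse in these topologies. Schauder's fixed point theorem now gives $\rho_\eps$ with $\|\rho_\eps\|_{C^{2,\alpha}}\le C\eps$ and
\begin{equation}\label{fixed}
(1-\chi)|\nabla u[\rho_\eps]|+\chi|\nabla u[\rho_\eps+h_\eps]|=Q-\lambda\zeta|\nabla u(y)|\rho_\eps
\end{equation}
at each point $x=y+\rho_\eps(y)\nu(y)$.

The right side of \eqref{fixed} is a smooth positive function of $x$, since $(y,\rho_\eps)$ are the tubular coordinates of $x$. Extend $\chi$ constantly along normals. The left side is then the normal derivative of $v=u[\rho_\eps]+\chi w$, and
$$\Delta v=-1+2\nabla\chi\cdot\nabla w+w\Delta\chi .$$
If $\rho_\eps\in C^{k,\alpha}$, then $v\in C^{k,\alpha}$ and $\Delta v\in C^{k-1,\alpha}$ near the boundary. By (R) and induction, $\rho_\eps$ is smooth.

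\step{Step 4: Conclusion.}
Let $\Omega_\eps=\Omega[h_\eps+\rho_\eps]$ and $u_\eps=u[h_\eps+\rho_\eps]$. The maximum principle gives $|u_\eps-u|\le C\eps$, so Lemma \ref{homog} applies.

Over $O$, equation \eqref{fixed} reads $|\nabla u_\eps|=Q$, which gives \eqref{S1} there. The set $\partial\Omega\setminus O$ is a compact subset of $Z$, on which $s$ is bounded below by a positive constant. Over this set, \eqref{S1} follows from \eqref{twoscale} and Lemma \ref{lyap}.

In $\{|x'|\ge\delta\}$ the boundary moves only by $\rho_\eps$. Since $X$ is vertical in $\{|x'|\le3\delta\}$, the new term in $d$ tends to zero. The rest of Step 2 in the proof of Proposition \ref{onestep} is unchanged. So that proposition holds for the present states.

Section \ref{limit} uses only Proposition \ref{onestep}, (S3), \eqref{slope}, and the inequality $|\nabla u|\ge c$. It yields a weak Serrin domain $\Omega=\Phi(\Omega_0)$, as close to $\Omega_0$ as we wish, that satisfies (b) and (c). Its boundary is the graph along $X$ of a function $g\in C^{0,\omega}\cap W^{1,p_n}$, which is $C^2$ where $|x'|\ge\delta$. In $\{|x'|<2\delta\}$ the field $X$ is vertical, so there the boundary consists of two Cartesian graphs $g_\pm$ of the stated class.
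\end{proof}

\end{document}
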